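\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\title{\Large Discrepancy of Permutations via Ternary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-permutations problem}, $n$ symbols are to be colored red and blue so that every prefix of $k$ given permutations is nearly balanced. An imbalance of $O(\sqrt k\log n)$ can always be achieved. The known obstructions force either $\Omega(\sqrt k)$ or $\Omega(\log n)$.

We show that the dependence on $k$ and the dependence on $n$ multiply. For all $3\le k\le n/2$ we construct $k$ permutations of discrepancy $\Omega(\sqrt{k\log(n/k)})$. The bound already holds for the root mean square over all prefixes, and for this measure it is optimal in the whole range of $k$ and $n$.

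The method also gives hardness of approximation. For all large $k$, it is NP-hard to tell discrepancy at most $2$ from root-mean-square discrepancy $\Omega(\sqrt{k\log n})$. For Beck's case of three permutations, no polynomial-time algorithm achieves $o(\log n/\log\log n)$ on instances of discrepancy at most $2$, unless NP has subexponential algorithms. Thus the classical $O(\log n)$ algorithm is optimal up to a factor $\log\log n$.
\end{abstract}

\section{Introduction}

Let $\pi_1,\ldots,\pi_k$ be permutations of $n$ symbols, and let $\pi[t]$ be the set of the first $t$ symbols of $\pi$. A \emph{coloring} $\chi$ gives each symbol the value $+1$ or $-1$, and $\chi(S)$ is the sum of the values in $S$. The \emph{discrepancy} and the \emph{root-mean-square discrepancy} of the family are
\[
\disc=\min_\chi\max_{i,t}|\chi(\pi_i[t])|,\qquad
\disc_2=\min_\chi\Big(\frac1{kn}\sum_{i=1}^k\sum_{t=1}^n\chi(\pi_i[t])^2\Big)^{1/2}.
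\]
Clearly $\disc_2\le\disc$.

Bohus~\cite{Bohus} gave a polynomial-time algorithm that achieves discrepancy $O(k\log n)$. The bound was lowered to $O(\sqrt k\log n)$ in~\cite{Sri,SST}. Beck had conjectured a constant bound for $k=3$. Newman, Neiman and Nikolov~\cite{NNN} refuted this with three permutations of discrepancy $\Omega(\log n)$. A second lower bound, $\Omega(\sqrt k)$, comes from turning the rows of a Hadamard matrix into prefixes. The right dependence on both parameters at once is open, see~\cite{Franks} and~\cite[Section~2.7]{BN}.

For the root mean square, the upper bound is $O(\sqrt{k\log n})$, see~\cite{Franks,Larsen}. Franks~\cite{Franks} matched it for constant $k$, using six permutations. On the computational side, Charikar, Newman and Nikolov~\cite{CNN} proved tight hardness results for general set systems. Bansal, Charikar, Krishnaswamy and Li~\cite{BCKL} studied the hardness of permutation systems in connection with broadcast scheduling. We know of no earlier inapproximability factor that grows with $n$ for a fixed number of permutations.

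\subsection*{Bin packing}

Much of the interest in the problem comes from the work of Eisenbrand, P\'alv\"olgyi and Rothvo\ss~\cite{EPR}. They bounded the additive integrality gap of the Gilmore--Gomory relaxation for 3-partition by a constant times the worst discrepancy of three permutations. Their argument turns any coloring algorithm into a packing algorithm. The gap is now known to be $O(\log OPT)$~\cite{HR} and to be unbounded~\cite{OAI}, see also~\cite{DA}. We do not determine it. Our results concern the coloring side of this connection: how large the discrepancy can be, and how well one can color in polynomial time.

\subsection*{Our contribution}

Our main result is the following lower bound.

\begin{theorem}\label{thm:main}
For all $3\le k\le n/2$ one can construct, in polynomial time, $k$ permutations of $n$ symbols with
\[
\disc\ \ge\ \disc_2\ \ge\ \tfrac1{200}\sqrt{k\log_2(n/k)}.
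\]
\end{theorem}

This is asymptotically larger than $\sqrt k+\log n$ whenever $k=\omega(\log n)$ and $k=o(n)$. Taking $k\approx\sqrt n$ rules out every upper bound of the form $O(\sqrt k)+n^{o(1)}$. The proof has two steps.
\begin{enumerate}[i)]
\item A ternary tree defines a few permutations whose prefix sums add up to a martingale (Section~\ref{sec:tree}). The cyclic orders used here come from~\cite{NNN}, and the martingale is a variant of the one found by Franks~\cite{Franks}. Each level of the tree contributes a constant to its variance.
\item We shift the tree in $\Theta(k)$ ways, using multiplication in a finite field (Section~\ref{sec:shift}). On average, each of a constant fraction of the levels then contributes $\Omega(k)$, while the depth stays logarithmic.
\end{enumerate}

For the root mean square, Theorem~\ref{thm:main} is best possible. The next bound is a small refinement of the known one, and we prove it in Section~\ref{sec:upper} for completeness.

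\begin{theorem}\label{thm:upper}
For $k\le n/2$, any $k$ permutations of $n$ symbols satisfy $\disc_2\le 6\sqrt{k\log_2(n/k)}$.
\end{theorem}

In Section~\ref{sec:hard} we show that efficient algorithms cannot do much better than the worst-case bounds, even when an almost perfect coloring exists.

\begin{theorem}\label{thm:hardk}
There are constants $k_0$ and $c>0$ such that, for every $k\ge k_0$, it is NP-hard to distinguish families of $k$ permutations with $\disc\le2$ from those with $\disc_2\ge c\sqrt{k\log n}$. The running time of the reduction is also polynomial in $k$.
\end{theorem}

\begin{theorem}\label{thm:hard3}
For every constant $C$, it is NP-hard to distinguish three permutations with $\disc\le2$ from three permutations with $\disc\ge C$. Moreover, unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$, no polynomial-time algorithm finds a coloring of discrepancy $o(\log n/\log\log n)$ for all triples of permutations with $\disc\le 2$.
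\end{theorem}

The complexity assumption follows from the Exponential Time Hypothesis.

\section{Preliminaries}

Once a coloring $\chi$ is fixed, we write $E(\pi)=\sum_{t}\chi(\pi[t])^2$.

The \emph{ternary tree} of depth $D$ has as its nodes the strings over $\F_3=\{0,1,2\}$ of length at most $D$. The children of $v$ are $v0,v1,v2$. We write $y_{<l}$ and $y_{\le l}$ for the first $l-1$ and the first $l$ digits of $y$.

A \emph{placement} puts every symbol at some node, and lists the symbols of each node in some order. It is \emph{full} if every leaf receives a symbol. The \emph{weight} $w(v)$ is the total color of the symbols at $v$ or below $v$. An inner node is \emph{uneven} if its three children do not all have the same weight. With $\omega=e^{2\pi\sqrt{-1}/3}$, put $\hat w(v)=\sum_{b\in\F_3}\omega^bw(vb)$. Then
\begin{equation}\label{eq:hat}
|\hat w(v)|^2=\frac12\sum_{b<b'}\big(w(vb)-w(vb')\big)^2 .
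\end{equation}
Weights are integers, so $|\hat w(v)|^2\ge1$ if $v$ is uneven.

For a leaf $y$ and $1\le l\le D$, let
\[
\Delta_l(y)=w(y_{<l},\,y_l-1)-w(y_{<l},\,y_l+1),
\]
where digits are taken modulo $3$. This number depends only on $y_{\le l}$, and its sum over the three values of $y_l$ is zero. So for a uniformly random leaf, the $\Delta_l$ are martingale differences. By~\eqref{eq:hat},
\begin{equation}\label{eq:var}
\mathbb E\big[\Delta_l^2\mid y_{<l}=v\big]=\tfrac23|\hat w(v)|^2 .
\end{equation}

For $c\in\F_3$, \emph{order $c$} visits the children $vb$ of every node by increasing value of $b+c\in\{0,1,2\}$. We will use the following fact twice.
\begin{quote}
$(*)$\quad The child $b-1$ precedes the child $b$ in exactly two of the three orders. The child $b+1$ precedes it in exactly one.
\end{quote}

Our reductions start from \emph{2-2 set splitting}. An instance consists of $N$ sets of size four. A coloring of the elements \emph{splits} a set $S$ if $\chi(S)=0$. The instance is \emph{satisfiable} if some coloring splits all sets.

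\begin{theorem}[Guruswami~\cite{Gur}, see also~\cite{CNN}]\label{thm:split}
There are constants $B_0$ and $\gamma>0$ such that the following is NP-hard. Given an instance in which every element lies in at most $B_0$ sets, distinguish whether it is satisfiable or every coloring leaves at least $\gamma N$ sets unsplit.
\end{theorem}

We assume that every element lies in some set, so there are at most $4N$ elements. With $B=4B_0$, a greedy choice gives every set $S$ a \emph{class} $\kappa(S)\in\{1,\ldots,B\}$ such that sets of the same class are disjoint. Note that a nonzero sum of two or four signs is never divisible by $3$.

\section{Bounding the discrepancy via the weights of a tree}\label{sec:tree}

This section carries out step i). A placement defines \emph{six permutations}. We traverse the tree depth-first in one of the three orders, and we output the symbols of each node either always on entering it or always on leaving it. If only leaves carry symbols, the six permutations coincide in pairs.

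\begin{lemma}\label{lem:tree}
For every full placement and every coloring, the six permutations satisfy
\[
\sum_\pi E(\pi)\ \ge\ \frac{3^D}{9}\sum_{l=1}^D\ \mathop{\mathbb E}_{|v|=l-1}|\hat w(v)|^2,
\]
where $v$ is a uniformly random node of length $l-1$.
\end{lemma}

\begin{proof}
Fix a leaf $y$. In each permutation, take the prefix that ends just before the symbols of $y$ and the prefix that ends just after them. Let $M(y)$ be the sum of the colors of these twelve prefixes.

Consider the node $v=y_{<l}$. The symbols at $v$ lie in $6$ of the prefixes. By $(*)$, the symbols in the subtree of $(v,y_l-1)$ lie in $8$ of them, and those in the subtree of $(v,y_l+1)$ lie in $4$. Together these symbols contribute
\[
6\big(w(y_{<l})-w(y_{\le l})\big)+2\Delta_l(y)
\]
to $M(y)$. The symbols at $y$ contribute $6w(y)$. Summing over $l$ gives
\[
M(y)=6\,w(\text{root})+2\sum_{l=1}^D\Delta_l(y).
\]
Martingale differences are orthogonal, so~\eqref{eq:var} yields
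\[
\sum_yM(y)^2\ \ge\ 3^D\cdot\frac83\sum_{l=1}^D\mathop{\mathbb E}_{|v|=l-1}|\hat w(v)|^2 .
\]
On the other hand, $M(y)^2$ is at most $12$ times the sum of the squares of its twelve terms. Since the placement is full, a prefix of a given permutation is used for at most two leaves. Hence $\sum_yM(y)^2\le24\sum_\pi E(\pi)$, and the lemma follows.
\end{proof}

\section{Gaining a factor of $k$ by shifting the tree}\label{sec:shift}

We turn to step ii). Fix integers $0\le e<D$ and let $q=3^e$. We cut the positions $1,\ldots,D$ into \emph{rounds}, from left to right. As long as $r>e$ positions remain, the next round consists of $e$ \emph{index positions} followed by $d=\min\{\max\{e,1\},\,r-e\}$ \emph{working positions}. Any positions left at the end are \emph{idle}.

Let $J$ be the number of working positions. Every round but possibly the last has $d\ge e$. There are at most $e$ idle positions, and none if the last round has $d<e$. Hence $D-J\le J+e$, that is,
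\begin{equation}\label{eq:J}
J\ge(D-e)/2 .
\end{equation}

We write the digits of a round as $(a,x)$ with $a\in\F_3^e$ and $x\in\F_3^d$. If $e\ge1$, identify $\F_3^e$ with the additive group of the field $\F_q$. For $i\in\F_3^e$, let $h_i(a)\in\F_3^d$ consist of the first $d$ digits of the product $ia$. If $e=0$, there is only one $i$ and one $a$, and we put $h_i(a)=0$. In both cases:
\begin{equation}\label{eq:unif}
\text{for $a\ne a'$ and uniform $i$, the vector $h_i(a)-h_i(a')$ is uniform in $\F_3^d$.}
\end{equation}

Call a node \emph{admissible} if it is the root, a leaf, or a string whose last position is a working position. The map $T_i$ acts on an admissible node round by round.
\begin{itemize}
\item A complete round $(a,x)$ becomes $(x+h_i(a),\,a)$.
\item An incomplete final round $(a,x')$, with $1\le|x'|<d$, becomes $x'+h_i(a)_{\le|x'|}$.
\item Idle digits are not changed.
\end{itemize}
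The map $T_i$ permutes the leaves. It also permutes the strings that consist of a given number of complete rounds.

Suppose a placement uses only admissible nodes. Its \emph{$i$-th shift} moves the symbols of each node $v$ to $T_i(v)$. The lists that arrive at the same node are concatenated. Shifts of full placements are full. The $q$ shifts define $6q$ permutations.

\begin{lemma}\label{lem:shift}
Consider a full placement on admissible nodes and any coloring. Let $\rho_l$ be the fraction of the nodes of length $l-1$ that are uneven in this placement. Then the $6q$ permutations of its shifts satisfy
\[
\sum_\pi E(\pi)\ \ge\ \frac{q^2\,3^D}{9}\sum_{l\ \mathrm{working}}\rho_l .
\]
\end{lemma}

\begin{proof}
Let $w$ denote the weights of the given placement and $w_i$ those of its $i$-th shift. Fix a working position $l$. Say that it is the $j$-th working position of its round, and that the earlier rounds have total length $m$. Thus $l=m+e+j$.

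Let $u\in\F_3^m$ and $z\in\F_3^j$. A symbol is moved to the subtree of $(T_i(u),z)$ exactly if it lay in the subtree of $(u,a,z-h_i(a)_{\le j})$ for some $a$. Therefore
\[
w_i(T_i(u),z)=\sum_aw\big(u,a,z-h_i(a)_{\le j}\big).
\]
Multiply by $\omega^{z_j}$ and sum over $z_j$. For every $g\in\F_3^{j-1}$ this gives
\begin{equation}\label{eq:sum}
\hat w_i(T_i(u),g)=\sum_a\omega^{h_i(a)_j}\,\hat w\big(u,a,g-h_i(a)_{<j}\big).
\end{equation}

Now choose $i$ and $g$ uniformly and independently. We claim that the terms of~\eqref{eq:sum} are orthogonal. For $a\neq a'$, put $\delta=h_i(a)-h_i(a')$ and $g'=g-h_i(a)_{<j}$. The product of term $a$ with the conjugate of term $a'$ is
\[
\omega^{\delta_j}\;\hat w(u,a,g')\;\overline{\hat w(u,a',g'+\delta_{<j})}.
\]
The vector $g'$ is uniform and independent of $i$. By~\eqref{eq:unif}, $\delta_j$ is then uniform and independent of $(g',\delta_{<j})$. So the product has mean zero, as claimed.

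Averaging also over $u$, we obtain
\[
\mathop{\mathbb E}_i\ \mathop{\mathbb E}_{|v|=m+j-1}|\hat w_i(v)|^2
=q\mathop{\mathbb E}_{|v|=l-1}|\hat w(v)|^2\ \ge\ q\rho_l .
\]
Different working positions give different values of $m+j$. It remains to apply Lemma~\ref{lem:tree} to each of the $q$ shifts and to add the results.
\end{proof}

To finish, we use parity to make every node uneven.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e=\lfloor\log_3(k/3)\rfloor$ and $D=\lfloor\log_3(n/2)\rfloor$. Then $k/9<q\le k/3$ and $n/6<3^D\le n/2$. Consequently $3^{D-e}>n/(2k)\ge1$. So $D-e$ is at least $1$ and at least $\log_3(n/2k)$, and~\eqref{eq:J} gives
\[
J\ge\tfrac14\big(1+\log_3(n/2k)\big)\ge\tfrac14\log_3(n/k).
\]

Define $\varphi(v)\in\mathbb Z/2\mathbb Z$ by $\varphi(\text{root})=0$ and
\[
\varphi(v0)=1,\qquad\varphi(v1)=0,\qquad\varphi(v2)=\varphi(v)+1 .
\]
Put one symbol at each leaf with $\varphi=1$ and two symbols at each other leaf. This uses at most $n$ symbols. The values of $\varphi$ at the children of $v$ add up to $\varphi(v)$. By induction from the leaves, $w(v)\equiv\varphi(v)\pmod2$ for every coloring. In particular $w(v0)\neq w(v1)$, so $\rho_l=1$ for all $l$.

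Only leaves carry symbols, so the permutations of Lemma~\ref{lem:shift} coincide in pairs. Keeping one of each pair, we get $3q$ permutations with $\sum_\pi E(\pi)\ge q^23^DJ/18$ for every coloring.

Append the unused symbols at the end of each permutation. Take each permutation $\lfloor k/3q\rfloor\ge k/6q$ times, and add arbitrary permutations until there are $k$. For this family,
\[
\disc_2^2\ \ge\ \frac1{kn}\cdot\frac k{6q}\cdot\frac{q^23^DJ}{18}\ \ge\ \frac{qJ}{648}\ \ge\ \frac{k\log_3(n/k)}{23328}\ \ge\ \frac{k\log_2(n/k)}{200^2}.\qedhere
\]
\end{proof}

\section{A matching bound for the root mean square}\label{sec:upper}

The proof of Theorem~\ref{thm:upper} combines the blocks of Bohus~\cite{Bohus} with a random walk in the spirit of Lovett and Meka~\cite{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We move a point $x\in[-1,1]^n$ at random, starting from $0$. A symbol $p$ is \emph{alive} if $|x_p|<1$. A \emph{phase} starts with $m>k$ alive symbols and ends as soon as at most $m/2$ are alive. At its start, cut the alive symbols of each permutation into consecutive \emph{blocks} of size $4k$ and a smaller remainder. There are at most $m/4$ blocks in total.

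In one step of the phase, consider the vectors that are supported on the currently alive symbols and sum to zero on every block. They form a space of dimension $r>m/4$. Let $u_1,\ldots,u_r$ be an orthonormal basis. Let $\alpha_l,\beta_l>0$ be maximal such that $x+\alpha_lu_l$ and $x-\beta_lu_l$ lie in the cube. Choose $l$ with probability $\tau/(\alpha_l\beta_l)$, where $\tau$ is the normalizing factor. Move to the first point with probability $\beta_l/(\alpha_l+\beta_l)$, and to the second point otherwise.

The step has mean zero and covariance $\tau\sum_lu_lu_l^T$, and at least one symbol ceases to be alive. In expectation it increases $\|x\|_2^2$ by $\tau r\geq\tau m/4$. The total increase during the phase is at most $m$. So the expected sum of the values $\tau$ over the phase is at most $4$.

Fix a prefix $S$. Its symbols that were alive at the start of the phase form some blocks and a set of fewer than $4k$ further symbols. Hence a step changes $\sum_{p\in S}x_p$ with variance at most $4k\tau$. The whole phase contributes variance at most $16k$.

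After at most $\lceil\log_2(n/k)\rceil$ phases, at most $k$ symbols are alive. Round them independently and without bias, which adds variance at most $k$. The resulting coloring satisfies
\[
\mathbb E\,\chi(S)^2\le16k\lceil\log_2(n/k)\rceil+k\le33k\log_2(n/k)
\]
for every prefix $S$. Averaging over the prefixes proves the theorem.
\end{proof}

\section{Lower bounds for algorithms}\label{sec:hard}

In Section~\ref{sec:shift} the nodes were uneven because of parity. We now replace parity by unsplit sets, which we detect modulo $3$. The idea of amplifying set splitting by an orthogonal design is due to~\cite{CNN}.

\subsection{A $\Omega(\sqrt{k\log n})$ lower bound for $k$ permutations}

\begin{proof}[Proof of Theorem~\ref{thm:hardk}]
Take an instance with $N$ sets from Theorem~\ref{thm:split}, and let $k\ge k_0=54B$. Let $e\geq2$ be the largest even integer with $6B\cdot3^e\le k$. Then $q=3^e>k/(54B)$. Let $D$ be the smallest positive multiple of $2e$ with $3^{D/2}\ge N$. Then $3^D\le N^2k^2$, and every round has $e$ working positions.

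Call a position $l$ \emph{active} if it is odd, working and larger than $D/2$. For such $l$, the position $l+1$ is working as well. At least half of the last $D/2$ positions are working, so there are at least $D/8$ active positions.

\emph{The construction.} For each active $l$, take $\lfloor3^{l-1}/N\rfloor\ge1$ new disjoint copies of the instance. Assign their sets to distinct nodes of length $l-1$. At least half of these nodes receive a set.

The symbols are the elements of all copies, one \emph{twin} for each element, and two \emph{dummies} for each leaf. Their number is
\[
n\le8\sum_{l\le D}3^{l-1}+2\cdot3^D\le6\cdot3^D .
\]
For each class $b\in\{1,\ldots,B\}$ we define a placement.
\begin{itemize}
\item Every leaf gets its two dummies.
\item If a set of class $b$ is assigned to $v$, its four elements are put at $v0$.
\item The root gets all other symbols. For each set of class $b$, its four twins are listed consecutively. Each element that lies in no set of class $b$ is listed next to its twin.
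\end{itemize}
These placements are full and use only admissible nodes. Their shifts give $6Bq\le k$ permutations. We repeat these as evenly as possible to obtain $k$ permutations. Each is then used at least $k/(12Bq)$ times.

\emph{Satisfiable instances.} Color each copy by a solution, give each twin the opposite color of its element, and give the two dummies of each leaf opposite colors. Every permutation is a concatenation of groups of size two or four with sum zero. Hence $\disc\le2$.

\emph{The other case.} Suppose that every coloring leaves $\gamma N$ sets unsplit, and fix a coloring of the symbols. Let $S$ be an unsplit set of class $b$ that is assigned to $v$. We claim that one of $v$, $v0$, $v1$ is uneven in placement $b$. Indeed, if $v0$ and $v1$ are not uneven, then
\[
w(v0)\equiv\chi(S)\not\equiv0\qquad\text{and}\qquad w(v1)\equiv0\pmod3,
\]
so $v$ is uneven.

Write $\rho^b_l$ for the fractions of Lemma~\ref{lem:shift} in placement $b$. For active $l$, at least a $\gamma/2$ fraction of the nodes of length $l-1$ are assigned an unsplit set. By the claim, $\sum_b(\rho^b_l+3\rho^b_{l+1})\ge\gamma/2$. Therefore
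\[
\sum_b\sum_{l\ \mathrm{working}}\rho_l^b\ \ge\ \frac\gamma6\cdot\frac D8 .
\]
Lemma~\ref{lem:shift} now gives
\[
\disc_2^2\ \ge\ \frac1{kn}\cdot\frac k{12Bq}\cdot\frac{q^23^D}9\cdot\frac{\gamma D}{48}\ =\ \Omega(qD)\ =\ \Omega(k\log n).\qedhere
\]
\end{proof}

\subsection{A $\Omega(\log n/\log\log n)$ lower bound for three permutations}

With three permutations, a symbol can take part in only three constraints. Its three positions must also be balanced, so that it does not bias the martingale. The next lemma brings set splitting into this form.

\begin{lemma}\label{lem:labels}
From an instance as in Theorem~\ref{thm:split} one can compute, in polynomial time, a set $V$ of $O(N)$ symbols, three partitions $\G_0,\G_1,\G_2$ of $V$ into groups of size two or four, and an integer label $\lambda(G)$ with $|\lambda(G)|=O(N^2)$ for each group, such that:
\begin{enumerate}[(a)]
\item groups of the same partition have different labels;
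\item for every symbol, the labels of its three groups add up to zero;
\item some coloring of $V$ gives every group the sum zero if and only if the instance is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the sets $S_1,\ldots,S_N$ and identify the elements with integers in $\{1,\dots,4N\}$. Let $\Lambda=2^{B+3}$ and $\Gamma=4(N+1)\Lambda$. Make two copies $S_j^+$ and $S_j^-$ of each set, and put
\[
a(S_j^+)=(2j+1)\Lambda,\qquad a(S_j^-)=2j\Lambda,\qquad\sigma(S_j^\pm)=\pm2^{\kappa(S_j)}.
\]
For an element $x$ that lies in $S_{j_1},\ldots,S_{j_r}$, let $R_1,\ldots,R_{2r}$ be the sequence
\[
S_{j_1}^+,\ldots,S_{j_r}^+,\ S_{j_1}^-,\ldots,S_{j_r}^- .
\]
Create symbols $x^t$ and $\bar x^t$ that belong to $R_t$, for $t=1,\ldots,2r$. Put $c_0=\Gamma x$ and $c_t=c_{t-1}-\sigma(R_t)$. Note that $c_{2r}=c_0$. The groups are as follows.
\begin{itemize}
\item $\G_0$ has two groups for each set copy $R$. The four unbarred symbols of $R$ form a group with label $a(R)$. The four barred symbols form a group with label $a(R)+\sigma(R)$.
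\item $\G_1$ consists of the pairs $\{x^t,\bar x^t\}$, with label $-a(R_t)-c_{t-1}$.
\item $\G_2$ consists of the pairs $\{\bar x^t,x^{t+1}\}$, with label $c_t$. Here $x^{2r+1}$ means $x^1$.
\end{itemize}

Property (b) is immediate from the definition of $c_t$. For (c), observe that all pairs have sum zero exactly if, for each $x$, all $x^t$ have one color and all $\bar x^t$ have the other. The groups of $\G_0$ then have sum zero exactly if all sets are split.

It remains to check (a). In $\G_0$, the numbers $a(R)$ are distinct multiples of $\Lambda$, and $0<|\sigma(R)|<\Lambda/2$.

In $\G_2$, fix $x$. The sets containing $x$ have different classes. For $0\le t<2r$, the number $c_0-c_t$ is the sum of $2^{\kappa(S)}$ over a subfamily of these sets. This subfamily is empty for $t=0$, an initial segment for $1\le t\le r$, and a nonempty proper final segment for $t>r$. The subfamilies are different, so the $c_t$ are different. They all lie in $(\Gamma x-2^{B+1},\Gamma x]$, which also separates different elements.

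In $\G_1$, the labels for a fixed $x$ are different, because the $a(R_t)$ are distinct multiples of $\Lambda$ and the $c_t$ vary by less than $\Lambda$. They lie in $(-\Gamma x-\Gamma,-\Gamma x)$, which again separates different elements.
\end{proof}

\begin{theorem}\label{thm:depth}
Given an instance as in Theorem~\ref{thm:split} and an integer $d\ge1$, one can construct three permutations in time $N^{O(d)}$ with the following property. If the instance is satisfiable, then $\disc\le2$. Otherwise $\disc\ge d/9$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:labels}. Let $h$ be minimal with $3^h\ge162(\max_G|\lambda(G)|+2)$, so $3^h=O(N^2)$. Consider the ternary tree of depth $h$, whose leaves are ordered by the three orders $c\in\F_3$.

\emph{The cuts.} To a group $G\in\G_c$ we assign the \emph{cut} of order $c$ that has $R(G)$ leaves before it, where
\[
R(G)=27\lambda(G)+9+\begin{cases}(3^h-27)/2&\text{if }c\in\{0,1\},\\(3^h-1)/2&\text{if }c=2.\end{cases}
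\]
By (b), the three values of $R$ at any symbol add up to $(3^{h+1}-1)/2$.

For $c\in\{0,1\}$ we have $R(G)\equiv9\pmod{27}$, and we let $v(G)$ be the node with $27$ leaves that is divided by the cut. For $c=2$ we have $R(G)\equiv1\pmod3$, and we let $v(G)$ be the node with $3$ leaves that is divided by the cut. In both cases one third of the leaves of $v(G)$ precede the cut.

No other cut divides $v(G)$. Indeed, by (a), cuts of the same order are at least $27$ apart. Moreover, by the choice of $h$, all cuts of order $c$ and their nodes lie in the middle third of that order. This is the subtree with first digit $1-c$, and these three subtrees are different. For the same reasons, the nodes $v(G)$ have pairwise disjoint sets of leaves.

\emph{The construction.} Let $I_0$ be the system without symbols. The system $I_s$ consists of a new copy of $V$ and one copy of $I_{s-1}$ for each leaf. Its permutation $\pi_c$ lists the copies of $I_{s-1}$ in order $c$, each by its own permutation $\pi_c$. Each group $G\in\G_c$ is inserted at its cut. We output $I_d$, which has $N^{O(d)}$ symbols.

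If the instance is satisfiable, color every copy of $V$ as in (c). Each permutation is a concatenation of groups with sum zero, so $\disc\le2$.

\emph{One level in the unsatisfiable case.} Fix a coloring of $I_s$ with $s\ge1$. For a leaf $y$, define the integer
\[
W(y)=\sum_{c\in\F_3}\Big(\chi(\text{symbols before copy $y$ in }\pi_c)-\chi(\text{symbols after copy $y$ in }\pi_c)\Big).
\]
We claim that $W$ takes both a positive and a negative value.

Let $w(v)$ be the total color of the copies of $I_{s-1}$ at the leaves of $v$. Let $\theta_G(y)$ be $+1$ if $y$ comes after the cut of $G$, and $-1$ otherwise. By $(*)$,
\[
W(y)=\sum_{l=1}^h\Delta_l(y)+\sum_G\chi(G)\,\theta_G(y),
\]
where $G$ ranges over all three partitions. Each $\Delta_l$ sums to zero over the leaves. Hence
\begin{equation}\label{eq:total}
\sum_yW(y)=\sum_G\chi(G)\big(3^h-2R(G)\big)=\sum_{p\in V}\chi(p)\big(3^{h+1}-(3^{h+1}-1)\big)=\chi(V).
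\end{equation}

Next, sum $W$ only over the $m\in\{3,27\}$ leaves of a node $v(G)$. On these leaves, each $\Delta_l$ is either a constant integer or sums to zero. Each $\theta_{G'}$ with $G'\ne G$ is constant, and $\theta_G$ sums to $m/3$. The sum therefore equals
\[
\frac m3\big(3C+\chi(G)\big)
\]
for some integer $C$. If $\chi(G)\neq0$, then $\chi(G)$ is not divisible by $3$, so the sum has absolute value at least $m/3$.

Let $z$ be the number of groups in $\G_0$ with nonzero sum. If $z\ge1$, then
\[
\sum_y|W(y)|\ge9z>4z\ge|\chi(V)| .
\]
If $z=0$, then $\chi(V)=0$. By (c), some other group has nonzero sum, so $\sum_y|W(y)|>0=|\chi(V)|$. In both cases~\eqref{eq:total} gives $\sum_y|W(y)|>|\sum_yW(y)|$, which proves the claim.

\emph{The induction.} We show that for every coloring of $I_s$ there are prefixes $P_c$ of $\pi_c$, possibly empty, with complements $\bar P_c$, such that
\[
\sum_{c\in\F_3}\big(\chi(P_c)-\chi(\bar P_c)\big)\ge s .
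\]
This is trivial for $s=0$. For $s\ge1$, choose a leaf $y$ with $W(y)\ge1$ and apply the induction hypothesis to copy $y$. Extend its three prefixes by all symbols that come before this copy. This adds $W(y)$ to the left-hand side.

Finally, $\chi(P_c)-\chi(\bar P_c)=2\chi(P_c)-\chi(P_c\cup\bar P_c)$, and the set of all symbols is itself a prefix. For $s=d$ the left-hand side is thus at most $9$ times the largest imbalance of a prefix. Hence $\disc\ge d/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard3}]
For the first statement, apply Theorem~\ref{thm:depth} with $d=\lceil9C\rceil$.

For the second, fix $\delta>0$ and take $d=\lceil N^\delta\rceil$. The number $n$ of symbols tends to infinity with $N$, and $\log n=O(d\log N)$. Hence $\log n/\log\log n=O_\delta(d)$. For large $N$, an algorithm as in the theorem returns a coloring of discrepancy less than $d/9$ on satisfiable instances. No such coloring exists on unsatisfiable instances. This decides the problem of Theorem~\ref{thm:split} in time $2^{O(N^\delta\log N)}$. As $\delta$ is arbitrary, every problem in NP can then be solved in time $2^{n^\varepsilon}$ for every $\varepsilon>0$.
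\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:upper} settle the root-mean-square discrepancy, but not the discrepancy itself. For $k=\sqrt n$, for example, the worst case lies between $\Omega(\sqrt{k\log n})$ and $O(\sqrt k\log n)$. By Theorem~\ref{thm:upper}, a better lower bound cannot come from averaging squares over all prefixes. We also leave open whether the factor $\log\log n$ in Theorem~\ref{thm:hard3} can be removed.
\end{remark}

\end{document}
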